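# Complete bounded satisfiability checking for constraint LTL over integers and words with prefix, suffix, order and length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bersani et al. reduced satisfiability of constraint LTL over the integer constraint system IPC\* to finitely many SMT queries, each of size quadratic in a bound $k$. We give a complete reduction of size linear in $k$ for a much richer logic. It has word variables, compared by the prefix, suffix, lexicographic and colexicographic orders, and their lengths may occur in arbitrary IPC\* constraints. We prove that this logic is EXPSPACE-complete, and PSPACE-complete when lengths are not used. Adding the length of the longest common prefix makes it undecidable.

## 1. Introduction

### 1.1 The logic

Fix a finite linearly ordered alphabet $\Sigma$ containing letters $a<b$. Write $\tilde u$ for the reversal of a word $u$.

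Each variable has sort *integer* or *word*. A model gives every variable a value, in $\mathbb Z$ or $\Sigma^*$, at every position in $\mathbb Z$. A term is a constant or a shifted variable $\mathrm X^i x$ with $i\in\mathbb Z$, which denotes the value of $x$ at offset $i$. For a word term $u$, its length $|u|$ is also an integer term. The atoms are:

* propositions;
* the IPC\* constraints $t<t'$, $t=t'$ and $t\equiv_c t'+d$, for integer terms $t,t'$ and constants $c\ge1$ and $d$;
* "$u$ is a prefix of $v$", "$u$ is a suffix of $v$", $u\le_{\rm lex}v$ and $u\le_{\rm colex}v$, for word terms $u,v$. The last atom means $\tilde u\le_{\rm lex}\tilde v$.

Equality of words is expressed by two prefix atoms. Formulas are built with the Boolean connectives and the operators next, previous, until and since. They are evaluated at positions $\ge0$, as in [1].

A formula is *length-free* if it contains no term $|u|$. In measuring size, integer constants are binary, word constants are explicit, offsets are unary, and a variable is one symbol.

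### 1.2 Previous results

**Integers.** Constraint LTL over $(\mathbb Z,<,=)$ and over IPC\* is PSPACE-complete [2, 3]. Segoufin and Toruńczyk [4] treat general linear orders. The main result of Bersani et al. [1] is a complete bounded procedure for IPC\*: a formula is satisfiable if and only if a certain quantifier-free formula is satisfiable for some $k$ below an exponential threshold. That formula is quadratic in $k$. It also treats every integer between the least and the greatest constant separately.

**Words.**

* Demri and Deters [5] proved PSPACE-completeness for the prefix order with comparisons between the numbers $\operatorname{clen}(u,v)$, the lengths of longest common prefixes. They asked what happens when prefix and suffix are combined.
* Kartzow and Weidner [6] proved PSPACE-completeness for the prefix and lexicographic orders. They note that their method does not handle lengths.
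* After partial results in [7, 8], Michaliszyn [9] proved in October 2026 that LTL with prefix, suffix and constants over binary words is PSPACE-complete. Positive infix atoms may be added, whereas infix incomparability gives undecidability.

### 1.3 New results

**Theorem 1.** From a formula $\varphi$ of size $s$ and a number $k\ge1$ one can compute a quantifier-free formula $\Phi_k$ over Boolean variables and $(\mathbb N,<,0)$ such that:

1. if some $\Phi_k$ is satisfiable, then $\varphi$ is satisfiable;
2. if $\varphi$ is satisfiable, then $\Phi_k$ is satisfiable for some $k\le R$.

The threshold $R$ is computable from $\varphi$, and the following bounds hold.

| formulas | size of $\Phi_k$ | threshold $R$ | satisfiability |
|---|---|---|---|
| length-free | $k\cdot s^{O(1)}$ | $2^{s^{O(1)}}$ | PSPACE-complete |
| all | $k\cdot 2^{O(s)}$ | $2^{2^{O(s)}}$ | EXPSPACE-complete |

**Theorem 2.**

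1. Satisfiability is EXPSPACE-hard already when the only data atoms are prefix, suffix and $|u|=|v|$, and the only constants are $a$ and $b$.
2. Satisfiability is undecidable if $\operatorname{clen}(u,v)$ is admitted as an integer term.

The main contribution is the second row of the table. To my knowledge, decidability was not known even for prefix, suffix and equal length. The construction in [9] does not preserve equality of lengths. Moreover, since PSPACE $\ne$ EXPSPACE, Theorem 2 excludes any polynomial-time reduction to the PSPACE logics above.

The first row is also new, since it combines both lexicographic orders with prefix and suffix. It generalises the prefix–suffix theorem of [9] and the finite-alphabet case of [6].

For the logic of [1], the encoding becomes linear in $k$ and polynomial in the binary size of the constants. This is a by-product, as loop criteria for the integers were known [4, 6].

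**Method and credit.** We abstract words by structures called *frames*, and show that frames can be glued along certain *strong* subsets. We then give a condition on two configurations under which the run between them can be repeated forever.

Describing words by common-prefix lengths comes from [5]. The loop condition is modelled on the noncontracting loops of [6]. Building a word by concatenating its required prefix and suffix also occurs in [9]. Amalgamation of convexly ordered ultrametric spaces is standard; see, for example, [11]. The additional difficulty here is that a prefix of a word is determined by its length. Lengths can therefore force two words that occur far apart in time to be equal, and then their suffixes must agree too. Strong subsets control this effect.

## 2. Systems

A *system* has finitely many Boolean variables, called *bits*, and $n$ data variables. One bit is designated $\mathit{acc}$. A *configuration* is a valuation of all the variables. The system has two Boolean combinations of atoms: $\mathit{Init}$, about one configuration, and $\mathit{Step}$, about a configuration and its primed successor.

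A *run* is a finite or infinite sequence of configurations that starts in $\mathit{Init}$ and obeys $\mathit{Step}$. A configuration is *accepting* if $\mathit{acc}$ holds in it. An infinite run is *accepting* if it has accepting configurations at infinitely many positions.

**Lemma 3** (the standard tableau, cf. [1, 10]). From $\varphi$ one can build a system of size $O(|\varphi|)$ that has an accepting run if and only if $\varphi$ is satisfiable.

*Proof.* For each variable $x$, take a data variable $x_i$ for every $i$ between the least and greatest offset of $x$ in $\varphi$. Put $x_i'=x_{i+1}$ in $\mathit{Step}$ whenever both variables exist. Every atom of $\varphi$ now refers to a single configuration.

Take a bit $q_\psi$ for each subformula $\psi$. Put in $\mathit{Step}$ the defining equivalences for atoms and Boolean connectives, together with
$$q_{\mathbf X\psi}\leftrightarrow q'_\psi,\qquad q_{\psi\mathbf U\chi}\leftrightarrow q_\chi\vee(q_\psi\wedge q'_{\psi\mathbf U\chi}),$$
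$$q'_{\mathbf Y\psi}\leftrightarrow q_\psi,\qquad q'_{\psi\mathbf S\chi}\leftrightarrow q'_\chi\vee(q'_\psi\wedge q_{\psi\mathbf S\chi}).$$
Let $\mathit{Init}$ assert $q_\varphi$, every $\neg q_{\mathbf Y\psi}$, and every $q_{\psi\mathbf S\chi}\leftrightarrow q_\chi$.

By induction on subformulas, the bits in an infinite run are the truth values exactly when, for each subformula $\eta=\psi\mathbf U\chi$, the condition $\neg q_\eta\vee q_\chi$ holds infinitely often. Add bits $e_\eta$ with
$$e'_\eta\leftrightarrow\neg q_\eta\vee q_\chi\vee(e_\eta\wedge\neg\mathit{acc}),\qquad \mathit{acc}\leftrightarrow\bigwedge_\eta e_\eta .$$
Then $\mathit{acc}$ holds infinitely often exactly when each of these conditions does. ∎

Büchi constraint automata are also systems, so our upper bounds apply to their nonemptiness problem.

Fix a system of size $s$. Let $K\le2^s$ be the product of its moduli. Let $C\le2^s$ bound the absolute values of its integer constants and the lengths of its word constants. Define $D$ and $N$ as follows.

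* **General case:** $D=C$ and $N=2n\,3^{2n}$.
* **Length-free case:** $D$ is the greatest length of a word constant (or $0$), and $N=2n$.

In both cases $D\le C$. A word is *short* if its length is at most $D$. An integer is *small* if it lies in $[-C,C]$.

## 3. Frames

### 3.1 Definitions

A *frame* is a set $F$ of *nodes* equipped with:

* a *level* map $\lambda:F\to\mathbb Q_{>0}$;
* a *residue* map $\rho:F\to\mathbb Z/K$, such that nodes of equal level have equal residue;
* a *left trie* $(P,\trianglelefteq,\alpha)$ and a *right trie* $(P',\trianglelefteq',\alpha')$.

A *trie* consists of a symmetric map $P:F\times F\to\mathbb Q_{\ge0}$, a linear order $\trianglelefteq$ on $F$, and a *label* map $\alpha:F\to\Sigma^D$, subject to these axioms.

* **(T1)** $P(u,u)=\lambda(u)$ and $P(u,w)\ge\min(P(u,v),P(v,w))$.
* **(T2)** If $P(u,v)=\lambda(u)=\lambda(v)$, then $u=v$.
* **(T3)** If $P(u,v)>0$, then $\alpha(u)=\alpha(v)$.
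* **(T4)** If $u\trianglelefteq v\trianglelefteq w$, then $P(u,v)\ge P(u,w)$. If $P(u,v)=\lambda(u)$, then $u\trianglelefteq v$.

A node stands for a word that is not short. The level abstracts its length, the label gives its first $D$ letters, and $P$ measures common prefixes. The right trie does the same for the reversed words. Every argument given for the left trie applies to the right trie as well.

By (T1), $P(u,v)\le\lambda(u)$. Call $u$ an *ancestor* of $v$, written $u\preceq v$, if $P(u,v)=\lambda(u)$. By (T1) and (T2), $\preceq$ is a partial order, proper ancestors have smaller level, and the ancestors of a node form a chain.

For $\theta>0$, the relation $P(u,v)\ge\theta$ is an equivalence on the nodes of level at least $\theta$. Its classes are called *balls*. Any two balls are nested or disjoint, and ${\uparrow}u=\{v:u\preceq v\}$ is a ball. Axiom (T4) says exactly that every ball is a $\trianglelefteq$-interval and that $u$ is the least element of ${\uparrow}u$.

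Every subset $X\subseteq F$ is a subframe. Its set of *values* is
$$\operatorname{val}(X)=\{0\}\cup P(X\times X)\cup P'(X\times X).$$
To *rescale* a finite frame $F$ is to compose $\lambda,P,P'$ with a strictly increasing map $\operatorname{val}(F)\to\mathbb Q_{\ge0}$ that fixes $0$. The result is again a frame.

**Definition.** A subset $X\subseteq F$ is *strong in $F$* if the following holds for every $v\in F\setminus X$ with $\lambda(v)\in\operatorname{val}(X)$. Each node of $X$ of level at least $\lambda(v)$ has, in each of the two tries, an ancestor in $X$ of level exactly $\lambda(v)$.

For such a $v$, the set $X$ does contain a node of level $\lambda(v)$. Indeed, $\lambda(v)\in\operatorname{val}(X)$ implies that some node of $X$ has level at least $\lambda(v)$.

### 3.2 Runs over frames

A *configuration over $F$* gives a truth value to each bit, a short word or a node to each word variable, and a small integer or a *signed node* $\pm u$ to each integer variable. Atoms are evaluated by the following rules.

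* **Integers.** Every $-u$ is below, and every $+u$ above, all small integers. Signed nodes of the same sign are compared, also for equality, as the numbers $\pm\lambda(u)$. The residue of $\pm u$ modulo $K$ is $\pm\rho(u)$.
* **Lengths.** A short word has its usual length. A node $u$ has length $+u$.
* **Prefix and $\le_{\rm lex}$ with a short argument.** Replace a node $u$, if there is one, by the word $\alpha(u)a$, and evaluate as usual.
* **Prefix and $\le_{\rm lex}$ between nodes.** The prefix relation is $\preceq$. The relation $\le_{\rm lex}$ compares labels lexicographically, and uses $\trianglelefteq$ when the labels are equal.
* **Suffix and $\le_{\rm colex}$.** Apply the two previous rules to the right trie and the reversed short words.

This defines *runs over $F$*. The truth of an atom depends only on the subframe of the nodes it mentions. Rescaling preserves both the truth of atoms and strongness.

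### 3.3 From words to frames

The *canonical frame* $\mathbb W$ has as nodes all words of length greater than $D$, with $\rho(u)=|u|\bmod K$. In the general case, put $\lambda(u)=2|u|$. In the length-free case, list the nodes by nondecreasing length and give the $i$-th node level $2i$, for $i\geq 1$. In both cases levels are even, and longer words have greater levels.

In the left trie, $\trianglelefteq$ is $\le_{\rm lex}$, the label $\alpha(u)$ is the prefix of length $D$, and
$$P(u,v)=\max\bigl\{\lambda(z)+[z\notin\{u,v\}] : z\in\mathbb W\text{ is a common prefix of }u\text{ and }v\bigr\}.$$
Here $\max\emptyset=0$, and the bracket is $1$ if its condition holds and $0$ otherwise. The right trie is defined symmetrically, with the same $\lambda$. From the definition:

> **(†)** If one of $u,v$ is a prefix of the other, then $P(u,v)=\min(\lambda(u),\lambda(v))$. Otherwise $P(u,v)$ is zero or odd.

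**Lemma 4.**

1. $\mathbb W$ is a frame, and every accepting run of the system yields an accepting run over $\mathbb W$.
2. There is a monotone operator $H$ on finite subsets of $\mathbb W$ such that $Z\subseteq H(Z)$, the set $H(Z)$ is strong in $\mathbb W$, and $|H(Z)|\le N$ whenever $|Z|\le2n$.

*Proof.* (1) By (†), $P(u,u)=\lambda(u)$ and $\preceq$ is the prefix order. This gives (T2) and the second half of (T4). Axiom (T3) is clear.

For the inequality in (T1), we may assume that $P(u,v)$ and $P(v,w)$ are positive. Let them be attained at $z$ and $z'$, which are both prefixes of $v$.

* If $z$ is a proper prefix of $z'$, then $z$ is a common prefix of $u$ and $w$, and $z\notin\{v,w\}$. So $P(u,w)\ge P(u,v)$. The opposite case is symmetric.
* If $z=z'\in\{u,w\}$, then one of $P(u,v),P(v,w)$ equals $\lambda(z)$, and $\lambda(z)\le P(u,w)$.
* If $z=z'\notin\{u,w\}$, then $P(u,w)\ge\lambda(z)+1\ge P(u,v)$.

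For the first half of (T4), let $u\le_{\rm lex}v\le_{\rm lex}w$, and let $P(u,w)>0$ be attained at $z$. Then $z$ is a prefix of $v$. If $z\ne u$, then $z<_{\rm lex}u$, so $z\ne v$. Hence $P(u,v)\ge P(u,w)$.

Given a run, regard each word that is not short as a node. Replace each integer $\pm m$ with $m>C$ by the signed node $\pm a^m$. By the rules of §3.2, every atom keeps its truth value. For atoms with lengths this uses $D=C$ and $\lambda(u)=2|u|$.

(2) By (†), if $\lambda(v)\in\operatorname{val}(X)$, then $\lambda(v)$ is the level of a node of $X$. In the length-free case this forces $v\in X$. So every set is strong, and we take $H(Z)=Z$.

In the general case, let $H(Z)$ be the closure of $Z$ under taking those prefixes and suffixes whose length is the length of some word of $Z$. It is strong by the observation just made. Each of its elements arises from a word of $Z$ by going through these lengths in decreasing order and, at each length, taking the prefix, taking the suffix, or doing nothing. So $|H(Z)|\le|Z|\,3^{|Z|}$. ∎

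### 3.4 From frames to words

A frame is *locally finite* if, for every $\theta$, only finitely many nodes have level at most $\theta$.

**Lemma 5.** If there is an accepting run over a locally finite frame $F$, then the system has an accepting run.

*Proof.* Let $E=\{aa,bb\}^*ab$. No word of $E$ is a prefix of another. Since $aa<ab<bb$, the lexicographic order on $E$ is the in-order of the infinite binary tree, which is dense and has no endpoints. As $F$ is countable, there are order embeddings $e:(F,\trianglelefteq)\to E$ and $e':(F,\trianglelefteq')\to E$.

List the levels as $\theta_1<\theta_2<\cdots$. We define words $w(v)$ level by level. Let $A(v)=w(p)$ if $v$ has a greatest proper ancestor $p$ in the left trie, and let $A(v)=\alpha(v)$ if it has no proper ancestor. Define $A'(v)$ in the same way from the right trie, with default value $\widetilde{\alpha'(v)}$. For $v$ of level $\theta_j$, put
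$$w(v)=A(v)\;e(v)\;a^{m(v)}\;\widetilde{e'(v)}\;A'(v).$$
There are finitely many nodes of level $\theta_j$. So we can choose the exponents $m(v)$ to give all their words one length $L_j$. We take $L_j$ greater than $C$ and than all earlier lengths, and congruent modulo $K$ to the common residue of these nodes.

Replace each node $u$ in the run by $w(u)$, and each signed node $\pm u$ by $\pm|w(u)|$. All integer atoms, including those with lengths, keep their truth values.

By induction and (T3), $w(v)$ begins with $\alpha(v)$. This settles the prefix and $\le_{\rm lex}$ atoms that have a short argument, and those between nodes with different labels. If $u$ is a proper ancestor of $v$, then $w(u)$ is a proper prefix of $w(v)$ and $u\trianglelefteq v$. This settles $\preceq$-comparable nodes.

It remains to treat $\preceq$-incomparable nodes $u\trianglelefteq v$ with the same label. Let $u_0$ be the lowest ancestor of $u$ that is not an ancestor of $v$, and define $v_0$ symmetrically. The proper ancestors of $u_0$ are exactly the common ancestors of $u$ and $v$, and the same holds for $v_0$. Hence $A(u_0)=A(v_0)$.

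The balls ${\uparrow}u_0\ni u$ and ${\uparrow}v_0\ni v$ are not nested, so they are disjoint intervals. Thus $u_0$ strictly precedes $v_0$. Now $w(u)$ begins with $A(u_0)e(u_0)$, and $w(v)$ begins with $A(u_0)e(v_0)$. So neither word is a prefix of the other, and $w(u)<_{\rm lex}w(v)$, as required.

The same argument for the reversed words handles suffix and $\le_{\rm colex}$. ∎

## 4. Gluing

A *chain of frames* is a finite or infinite sequence of finite frames $F_0,F_1,\dots$ such that, for each $t\ge1$:

* the set $I_t=F_t\cap(F_0\cup\dots\cup F_{t-1})$ is contained in $F_{t-1}$;
* $F_{t-1}$ and $F_t$ induce the same frame on $I_t$;
* $I_t$ is strong in $F_t$.

**Lemma 6.** The union of a chain carries a frame structure whose restriction to each $F_t$ is a rescaling of $F_t$, by a map $f_t$ satisfying $f_t(\theta)\ge\theta$.

*Proof.* We add the frames one at a time, starting with $f_0=\mathrm{id}$ and never changing what has been built. Each axiom concerns at most three nodes, so the axioms pass to the union.

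Let $G$ be the frame built on $F_0\cup\dots\cup F_{t-1}$, and put $I=I_t$.

**Step 1: rescaling.** Let $f_t$ agree with $f_{t-1}$ on $\operatorname{val}(I)$. Treat the other values $\theta$ of $F_t$ one at a time. If $\theta^-<\theta<\theta^+$ are the nearest values already treated, choose a rational
$$f_t(\theta)\in\bigl(\max(f_t(\theta^-),\theta),\ f_t(\theta^+)\bigr)\setminus\operatorname{val}(G).$$
The upper end is $\infty$ if there is no $\theta^+$. The interval is nonempty because $f_t(\theta^+)\ge\theta^+>\theta$ and $f_t(\theta^+)>f_t(\theta^-)$. The set $\operatorname{val}(G)$ is finite, so the choice is possible.

Let $F$ be the rescaled $F_t$. Then $F$ and $G$ agree on $I$, and $\operatorname{val}(F)\cap\operatorname{val}(G)=\operatorname{val}(I)$. Since $I$ is strong in $F$, we obtain:

> **(‡)** Suppose $u\in G\setminus I$ and $v\in F\setminus I$ have the same level $\theta$. Then $I$ has a node of level $\theta$. Moreover, every node of $I$ of level at least $\theta$ has, in each trie, an ancestor in $I$ of level $\theta$.

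In particular, nodes of $G\cup F$ with equal levels have equal residues. We now extend each trie separately.

**Step 2: the map $P$.** For $u\in G$ and $v\in F$, put
$$P(u,v)=P(v,u)=\max_{z\in I}\min(P(u,z),P(z,v)),$$
with $\max\emptyset=0$. By (T1), this agrees with the existing value when $u$ or $v$ lies in $I$. Axiom (T3) follows at once.

For (T1), fix $\theta>0$ and write $u\sim v$ for $P(u,v)\ge\theta$. We must show that $u\sim v\sim w$ implies $u\sim w$. Up to symmetry there are two nontrivial cases.

* Let $u,v\in G$ and $w\in F$. Then $v\sim z\sim w$ for some $z\in I$. So $u\sim z$ in $G$, and $u\sim w$.
* Let $u,w\in G$ and $v\in F$. Then $u\sim z\sim v\sim z'\sim w$ for some $z,z'\in I$. So $z\sim z'$ in $F$, hence in $G$, and $u\sim w$.

For (T2), suppose that $u\in G\setminus I$ and $v\in F\setminus I$ satisfy $P(u,v)=\lambda(u)=\lambda(v)=\theta$. Some $z\in I$ has $P(u,z)\ge\theta$. By (‡), $z$ has an ancestor $z_0\in I$ of level $\theta$. Then $P(u,z_0)=\theta$, so (T2) in $G$ gives $u=z_0\in I$, a contradiction.

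**Step 3: the order.** Consider the family consisting of $G\cup F$, its balls and its singletons. Any two members are nested or disjoint. Each member meets $G$ in an interval of $G$, and meets $F$ in an interval of $F$.

A member $Z$ with more than one element is partitioned by the maximal members properly contained in it, which we call its *parts*. The order of $G$ linearly orders the parts that meet $G$, and likewise for $F$. A part that meets both $G$ and $F$ also meets $I$, by the definition of $P$. So the two orders agree on their common parts, and therefore have a common linear extension.

Suppose that $Z={\uparrow}u$; such a $u$ is unique by (T2). Every ball containing $u$ contains $Z$, so $\{u\}$ is a part. By (T4) in $G$ and $F$, this part comes first in each of the two orders in which it occurs. We may therefore put it first in the common extension.

Now order two distinct nodes according to their parts in the least member that contains both. This is a linear order extending those of $G$ and $F$. Every ball is an interval, and $u$ is least in ${\uparrow}u$. So (T4) holds. ∎

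## 5. The loop condition

Let $F$ be a frame and $X\subseteq F$ a finite set. Let $c$ be a configuration over $X$, and $d$ a configuration over $F$.

Call $(X,c,d)$ a *loop in $F$* if there are an injection $h:X\to F$, a strictly increasing map $g:\operatorname{val}(X)\to\operatorname{val}(F)$ and a threshold $\beta\in\operatorname{val}(X)$ with the following properties.

* **(L1)** The map $h$ is an isomorphism from $X$ rescaled by $g$ onto the subframe $h(X)$. Replacing each node $u$ of $c$ by $h(u)$ gives $d$.
* **(L2)** $g(\theta)=\theta$ for $\theta\le\beta$, and $g(\theta)>\theta$ for $\theta>\beta$.
* **(L3)** For every $u\in X$, both $P(u,h(u))$ and $P'(u,h(u))$ are at least $\min(\lambda(u),\beta)$.

This condition involves only the subframe $X\cup h(X)$, and it is invariant under rescaling.

**Lemma 7 (soundness).** Let $c_0,\dots,c_k$ be a run over a finite frame $F$, and let $c_\ell$ be accepting for some $\ell<k$. Suppose that $X$ is strong in $F$ and that $(X,c_\ell,c_k)$ is a loop in $F$. Then the system has an accepting run.

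*Proof.* Extend $g$ to a map $\gamma:[0,\infty)\to[0,\infty)$ by linear interpolation, with slope $2$ beyond $\max\operatorname{val}(X)$. The map $\gamma$ is continuous and strictly increasing, and it sends rationals to rationals. It is the identity on $[0,\beta]$, and $\gamma(\theta)>\theta$ for $\theta>\beta$. Therefore
$$\gamma^i(\theta)\to\infty\quad\text{for every }\theta>\beta,\tag{1}$$
since a finite limit would be a fixed point above $\beta$.

Call a node of $F$ *low* if its level is at most $\beta$, and *high* otherwise. Let $Y$ consist of $X$ and all low nodes.

**$Y$ is strong in $F$.** A node $v\notin Y$ is high, and every value involving a low node is at most $\beta$. So $\lambda(v)\in\operatorname{val}(Y)$ implies $\lambda(v)\in\operatorname{val}(X)$. All nodes of $Y$ of level at least $\lambda(v)$ lie in $X$, and the strongness of $X$ supplies the required ancestors.

**Extending $h$ to $Y$.** If $u\in X$ is low, then $\lambda(h(u))=\lambda(u)$, so $h(u)=u$ by (L3) and (T2). High nodes of $X$ have high images. Thus $h$ extends to an injection $Y\to F$ that fixes every low node.

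We claim that this extension is an isomorphism from $Y$ rescaled by $\gamma$ onto $h(Y)$. Only pairs consisting of a low node $z$ and a high node $u\in X$ need checking.

By (L3), $P(u,h(u))\ge\beta$, while $P(z,u)$ and $P(z,h(u))$ are at most $\beta$. So (T1) gives
$$P(z,h(u))=P(z,u)=\gamma(P(z,u)).$$
For the order, note that $\beta\geq\lambda(z)>0$. The nodes $u$ and $h(u)$ lie in one ball of threshold $\beta$, which is an interval. If $z$ is outside this ball, it lies on the same side of both nodes. If $z$ is inside, it is an ancestor of both, and so precedes both. This proves the claim.

**Iterating.** For $i\ge0$, let $F_i=\{u^{(i)}:u\in F\}$ be a copy of $F$ rescaled by $\gamma^i$. Identify $u^{(i+1)}$ with $h(u)^{(i)}$ for each $u\in Y$, and let all other nodes of $F_{i+1}$ be new. By the claim and the strongness of $Y$, this is a chain. Let $G$ be the frame given by Lemma 6.

By (L1), $c_k^{(i)}=c_\ell^{(i+1)}$. So in the sequence
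$$c_0^{(0)},\dots,c_k^{(0)},\ c_{\ell+1}^{(1)},\dots,c_k^{(1)},\ c_{\ell+1}^{(2)},\dots$$
each step is a copy, inside a single $F_i$, of a step of the given run. The sequence is therefore an accepting run over $G$.

Every node that is new in $F_i$, for $i\ge1$, is a copy of a high node. Its level in $G$ is at least $\gamma^i(\theta_0)$, where $\theta_0>\beta$ is the least level of a high node of $F$. By (1), $G$ is locally finite, and Lemma 5 applies. ∎

Write $\operatorname{nd}(c)$ for the set of nodes that occur in a configuration $c$.

**Lemma 8 (completeness).** Let $c_0,c_1,\dots$ be an accepting run over $\mathbb W$, and put $X_t=H(\operatorname{nd}(c_t))$. Then there are $\ell<k$ such that $c_\ell$ is accepting and $(X_\ell,c_\ell,c_k)$ is a loop with $h(X_\ell)=X_k$.

*Proof.* We repeatedly shrink the infinite set $T$ of accepting positions to an infinite subset.

Up to isomorphism and rescaling, there are finitely many frames with at most $N$ nodes together with a configuration over them. So we may assume that $X_t=\{u_1^t,\dots,u_m^t\}$ for all $t\in T$, and that for $t,t'\in T$ the map $u_i^t\mapsto u_i^{t'}$ satisfies (L1) for $c_t$ and $c_{t'}$.

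The finitely many sequences $P(u_i^t,u_j^t)$ and $P'(u_i^t,u_j^t)$, indexed by $t\in T$, take values in $\mathbb N$. So we may assume that each is constant or strictly increasing. Let $\beta$ be the largest value of a constant sequence, or $0$ if there is none. After we discard finitely many positions, all the increasing sequences exceed $\beta$. This gives (L2) for all $t<t'$ in $T$.

Choose $r>D$ such that all words of length $r$ have level at least $\beta$. Since $\Sigma$ is finite, we may assume that for each $i$ one of the following holds on $T$:

* the word $u_i^t$ is constant;
* it has length at least $r$, and its prefix and suffix of length $r$ are constant.

Either alternative gives (L3). Now take any $\ell<k$ in $T$. ∎

## 6. The bounded encoding

A *state* is a tuple $(I,X,\bar c,c,f)$ consisting of a frame $I$ with at most $N$ nodes, a subset $X\subseteq I$, a configuration $\bar c$ over $X$, a configuration $c$ over $I$, and a flag $f\in\{0,1\}$. The configuration $\bar c$ is a guess for the start of the loop, and $f$ records whether that start has been passed.

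A state is *initial* if $f=0$ and $c$ satisfies $\mathit{Init}$. It is *final* if $f=1$ and $(X,\bar c,c)$ is a loop in $I$.

A *link* from $(I,X,\bar c,c,f)$ to $(J,X,\bar c,d,f')$ is a frame $W$ on $I\cup J$, having $I$ and $J$ as subframes, such that:

1. $(c,d)$ satisfies $\mathit{Step}$ in $W$;
2. $I$ and $X$ are strong in $W$;
3. either $f'=f$, or $f'=1$ and $c=\bar c$ is accepting.

A *$k$-certificate* is a sequence of $k$ consecutive links from an initial state to a final state.

**Lemma 9.** The system has an accepting run if and only if it has a $k$-certificate for some $k$.

*Proof.* Given an accepting run, pass to $\mathbb W$ by Lemma 4, and take $\ell<k$ from Lemma 8. At position $t\le k$, use the state with
$$I_t=H(\operatorname{nd}(c_t)\cup\operatorname{nd}(c_\ell)),\qquad X=X_\ell,\qquad\bar c=c_\ell,\qquad c=c_t,\qquad f=[t>\ell].$$
Use the subframes $I_t\cup I_{t+1}$ of $\mathbb W$ as links. A set that is strong in $\mathbb W$ is strong in every subframe containing it. The last state is final because $I_k\supseteq X_\ell\cup X_k$.

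Conversely, let $W_0,\dots,W_{k-1}$ be the links of a certificate, with $W_t=I_t\cup I_{t+1}$. Going from left to right, rename nodes so that those of $W_t\setminus I_t$ occur in no earlier link. This does not affect $X$, which lies in every $I_t$. The links now form a chain, and Lemma 6 glues them into a finite frame $F$.

The configurations of the certificate form a run $c_0,\dots,c_k$ over $F$. The flag changes at some step $\ell<k$, so $c_\ell=\bar c$ is accepting. Every node of $F$ lies in some $W_t$, and $X$ is strong in each $W_t$, so $X$ is strong in $F$. Finally, $(X,c_\ell,c_k)$ is a loop in $I_k$, hence in $F$. Lemma 7 applies. ∎

**Proof of Theorem 1.** Apply Lemma 3, and put $M=s+N+D$. Then $M=O(s)$ in the length-free case, and $M=2^{O(s)}$ in general.

*Descriptions.* Number the nodes of each state, listing $X$ first and always in the same order. A state is then described by at most $2N^2$ numbers, the entries of $P$ and $P'$, together with $M^{O(1)}$ bits for everything else.

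A link is described in the same way, with further bits that locate the nodes of its two states in $W$. For a final state, add bits specifying $h$ and specifying $\beta$ as $0$ or one of the entries. The map $g$ is determined by $h$.

*The formula.* All the conditions involved are decidable in time $M^{O(1)}$ from the bits and from the outcomes of comparisons among the numbers and $0$. This covers the frame axioms, being a subframe, strongness, the evaluation of atoms, and (L1)–(L3).

The usual simulation of circuits with auxiliary Boolean variables therefore gives quantifier-free formulas $\mathit{Initial}$, $\mathit{Link}$ and $\mathit{Final}$ of size $M^{O(1)}$, computable in time $M^{O(1)}$. Put
$$\Phi_k=\mathit{Initial}(\mathbf s_0)\ \wedge\ \bigwedge_{t<k}\mathit{Link}(\mathbf s_t,\mathbf w_t,\mathbf s_{t+1})\ \wedge\ \mathit{Final}(\mathbf s_k),$$
where $\mathbf s_t$ describes the $t$-th state, $\mathbf w_t$ describes the $t$-th link, and each conjunct has its own auxiliary variables.

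This formula has size $k\cdot M^{O(1)}$. It is satisfiable over $\mathbb Q_{\ge0}$ exactly when a $k$-certificate exists. It only compares numbers with each other and with $0$, so satisfiability over $\mathbb Q_{\ge0}$ and over $\mathbb N$ coincide. Lemma 9 now gives assertion 1.

*The threshold.* Call two state descriptions *similar* if one is a rescaling of the other. There are at most $R=2^{M^{O(1)}}$ similarity classes. Being initial or final depends only on the class. Draw an edge from one class to another if some link leads from a member of the first to a member of the second.

Every rescaling of the source state of a link extends to a rescaling of the whole link. So every path in this finite graph lifts to a sequence of consecutive links. Thus a $k$-certificate exists exactly when there is a path of length $k$ from an initial class to a final class. A shortest such path has $1\le k\le R$. With Lemma 9, this gives assertion 2.

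*Complexity.* Every link can be rescaled so that its numbers are integers at most $8N^2$. A path can therefore be guessed and checked edge by edge in space $M^{O(1)}$. Savitch's theorem gives PSPACE in the length-free case and EXPSPACE in general. PSPACE-hardness holds already for propositional LTL [12]. EXPSPACE-hardness is Theorem 2(1), proved next. ∎

## 7. Proof of Theorem 2

**(1)** The following problem is EXPSPACE-hard. The input is a number $m$ in unary and a deterministic Turing machine with tape alphabet $\{a,b\}$. The machine runs on a circular tape of $2^m$ cells, all initially $a$. The question is whether it reaches its halting state. We let the machine idle forever once it has halted.

Use word variables $r_j,x_j,y_j$ for $0\le j\le m$. Use propositions that encode an address $d=d_1\dots d_m$, a head position $e$, a machine transition $\tau$, and a flag marking the first round. Require at all positions that:

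* $\mathrm Xr_j=r_j$ and $|x_j|=|y_j|=|r_j|$;
* for $j\geq 1$, the word $x_{j-1}$ is a prefix of $x_j$ if $d_j=0$, and a suffix of $x_j$ if $d_j=1$;
* the same holds for $y_{j-1}$ and $y_j$.

The lengths $|r_j|$ never change. So each model has one fixed function $(u,d)\mapsto u\langle d\rangle$, obtained by taking successive prefixes and suffixes of these lengths, such that $x_0=x_m\langle d\rangle$ and $y_0=y_m\langle d\rangle$ at every position.

Divide time into rounds, in each of which $d$ counts through all $2^m$ addresses. Require the following.

* Within a round, $x_m$, $y_m$, $e$ and $\tau$ are constant.
* When $d=e$, the word $x_0$ is the letter read by $\tau$, and $y_0$ is the letter written by $\tau$. When $d\ne e$, we have $y_0=x_0$.
* In the first round, $x_0=a$ throughout, $e=0$, and $\tau$ starts in the initial state.
* At the end of a round, $\mathrm Xx_m=y_m$, the head position moves as $\tau$ prescribes, and the next transition starts in the state where $\tau$ ends.
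* Eventually $\tau$ starts in the halting state.

These requirements form a formula of polynomial size. In any model, induction on the rounds shows that the array $(x_m\langle d\rangle)_d$ is the current tape and that $\tau$ is the transition the machine takes. So the machine halts.

Conversely, suppose the machine halts. Take $|r_j|=2^j$. Then $u\langle d\rangle$ is the letter of $u$ at position $\sum_jd_j2^{j-1}$, counted from $0$. Letting $x_m$ and $y_m$ be consecutive tape contents gives a model.

**(2)** We reduce from the halting problem for two-counter machines. Let $x,y$ be word variables that never change. For $1\le i\le\min(|x|,|y|)$, put $f(i)=\operatorname{clen}(u,v)$, where $u$ and $v$ are the suffixes of $x$ and $y$ of length $i$. With two auxiliary word variables we can assert "$f(i)$ is defined and equals $j$" for integer terms $i,j$.

Say that $i$ *represents* $p\in\mathbb N$ if $f^p(i)=0$. Since $f(0)$ is undefined, each $i$ represents at most one number. Store each counter in an integer variable $i$, initially $0$, and implement the operations as follows:

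* increment: $f(\mathrm Xi)=i$;
* decrement: $f(i)=\mathrm Xi$;
* zero test: $i=0$.

Counters not being changed are copied. Encode the control by propositions, and require that the halting state is reached, after which the machine idles.

For every choice of $x$ and $y$, these operations act correctly on the represented numbers. So a model yields a halting computation. Conversely, suppose the machine halts and its counters never exceed $m$. Take $x=a^mb$ and $y=a^{m+1}$. Then $f(i)=i-1$ for $1\le i\le m+1$, and the computation gives a model. ∎

## References

1. M. M. Bersani, A. Frigeri, A. Morzenti, M. Pradella, M. Rossi, P. San Pietro. *Constraint LTL satisfiability checking without automata.* arXiv:1205.0946.
2. S. Demri, D. D'Souza. *An automata-theoretic approach to constraint LTL.* Information and Computation 205, 2007.
3. S. Demri, R. Gascon. *Verification of qualitative Z constraints.* Theoretical Computer Science 409, 2008.
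4. L. Segoufin, S. Toruńczyk. *Automata based verification over linearly ordered data domains.* STACS 2011.
5. S. Demri, M. Deters. *Temporal logics on strings with prefix relation.* Journal of Logic and Computation 26, 2016.
6. A. Kartzow, T. Weidner. *Model checking constraint LTL over trees.* arXiv:1504.06105.
7. D. Peteler, K. Quaas. *Deciding emptiness for constraint automata on strings with the prefix and suffix order.* MFCS 2022.
8. J. Michaliszyn, J. Otop, P. Wieczorek. *Reachability and bounded emptiness problems of constraint automata with prefix, suffix and infix.* CONCUR 2023. See [9] for the correction concerning infix incomparability.
9. J. Michaliszyn. *Undecidability of reachability for constraint automata on words.* arXiv:2610.15875, 2026.
10. E. M. Clarke, O. Grumberg, K. Hamaguchi. *Another look at LTL model checking.* CAV 1994.
11. L. Nguyen Van Thé. *Ramsey degrees of finite ultrametric spaces, ultrametric Urysohn spaces and dynamics of their isometry groups.* European Journal of Combinatorics 30, 2009.
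12. A. P. Sistla, E. M. Clarke. *The complexity of propositional linear temporal logics.* Journal of the ACM 32, 1985.
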